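# Residues, actions and dissociation thresholds of bichromatically driven diatomic molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has linked the dissociation of a Morse molecule driven at frequencies $\omega$ and $3\omega$ to the residues of short periodic orbits, with an unexplained failure at phase lag $\phi=0$. We give an analytic theory for weak fields. The residues are proportional to $|F_2e^{i\phi}-cF_1^3|$, with an explicit constant $c>0$. Except possibly at isolated frequencies, they vanish at $\phi=0$ on exactly two lines, along which the flux through the resonance grows like $F_2^2$. Near the dissociation limit we prove that a residue above $1/3$ implies a positive dissociation probability. A small residue implies zero probability, except for a single waveform, again with $\phi=0$. The corresponding criterion based on actions has no exception.

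## I. INTRODUCTION

When a molecule is driven by a laser and its third harmonic, the phase lag between the two colors can enhance or suppress dissociation at fixed intensity [1]. Constantoudis and Nicolaides mapped this effect by simulating a classical Morse model of HF [2]. Huang, Chandre and Uzer [3] then found numerically that its main features follow Greene's residue of two periodic orbits, $\mathcal O_e$ and $\mathcal O_h$. The correspondence breaks down at $\phi=0$, where the residue vanishes on two lines along which dissociation keeps increasing. They gave no formula for the residues and left the origin of this discrepancy open.

Analytic work on the driven Morse oscillator has used resonance overlap [4], approximate maps [5] and first-order Melnikov theory [6,7]. Sethi and Keshavamurthy [8] constructed control fields and noted that a second field can counteract a resonance. Interference between one-photon and three-photon routes goes back to Ref. [1], and phase control is known to have classical counterparts [9]. The multiplication of islands by competing harmonics has been studied in model maps [10]. To our knowledge, the residues of Ref. [3] have not been derived, and no relation between residues and dissociation has been proved for this model.

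In this paper we obtain three results.

1. We compute the residues of $\mathcal O_e$ and $\mathcal O_h$ and prove the dependence on phase and amplitude seen in Ref. [3].
2. We determine their bifurcation diagram. It contains the two lines of vanishing residue and shows why the residue stops measuring transport there.
3. We prove a residue criterion for dissociation over infinite times, and find the only waveform for which its converse fails.

The frequency is held fixed and the amplitudes are small. The first two results concern the resonance studied in Ref. [3]. The third concerns highly excited states, the only ones that a weak field can dissociate.

Section II describes the model and Sec. III sets up the method. The three results are proved in Secs. IV A, IV B and IV C.

## II. THE MODEL

In the dimensionless variables of Ref. [3], the Hamiltonian is $H_0+rf(t)$, with

$$H_0=\frac{p^2}{2}+V(r),\quad V=\frac12(1-e^{-r})^2,\quad f=F_1\sin\omega t+F_2\sin(3\omega t+\phi).\tag{1}$$

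Here $F_1,F_2\ge0$ are not both zero, and the period is $T=2\pi/\omega$. Reference [3] uses $\omega=0.28$.

The free vibration with $E=2H_0<1$ has frequency $\nu=\sqrt{1-E}$ and action $J=1-\nu$, so that $H_0=J-J^2/2$. It is given by $e^r=(1-\sqrt E\cos\vartheta)/\nu^2$. Hence $r=\sum_k a_ke^{ik\vartheta}$, where

$$a_0=\ln\frac{1+\nu}{2\nu^2},\qquad a_k=-\frac{\rho^{|k|}}{|k|}\ \ (k\neq0),\qquad \rho=\sqrt{\frac{1-\nu}{1+\nu}}.\tag{2}$$

A trajectory *dissociates* if $r(t)/t$ has a positive limit. The dissociation probability $P(E)$ is the dissociating fraction of the initial conditions at $t=0$ with energy $E$ and uniformly distributed $\vartheta$.

**Proposition.** *For arbitrary amplitudes there is a threshold $E_c\in[0,1]$ such that, for $0<E<1$, $P(E)>0$ if and only if $E>E_c$. If $P(E)=0$, no point of the disc $2H_0\le E$ dissociates.*

*Proof.* Let $\alpha(t)$ be the periodic solution of $\ddot\alpha=-f$ with zero mean. Then $x=r-\alpha$ obeys

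$$\ddot x=e^{-2\alpha}e^{-2x}-e^{-\alpha}e^{-x}.\tag{3}$$

Put $B=\max e^{-\alpha}$. The quantity $\dot x^2/2-Be^{-x}$ does not decrease while $\dot x>0$. A trajectory therefore dissociates if and only if it enters the open set $\mathcal D=\{\dot x>\sqrt{2Be^{-x}}\}$, so the dissociating initial conditions form an open set.

If a point of the disc $2H_0\le E$ dissociates, some later image of the disc meets $\mathcal D$. This image is compact, whereas $\mathcal D$ is connected and unbounded. Its boundary must then meet $\mathcal D$, and $P(E)>0$. Thus $E_c$ is the infimum of $2H_0$ over the dissociating set, capped at 1. ∎

## III. RESIDUE AND ACTION METHOD

The residue of a periodic orbit with monodromy matrix $\mathcal J$ is $R=(2-\operatorname{tr}\mathcal J)/4$ [11]. The orbit is elliptic for $0<R<1$ and hyperbolic for $R<0$ or $R>1$.

### A. Reduced action of the resonance

Here and in Secs. IV A and IV B we take $0<\omega<1/3$ and $\nu=3\omega$. For $\omega=0.28$ this resonance lies at $E=0.2944$, which matches the energy $0.29$ quoted in Ref. [3] for $\mathcal O_e$ and $\mathcal O_h$.

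With $\psi=\omega t-\pi/2$ and $Z=F_2e^{i\phi}$, the field is

$$f=g_1e^{i\psi}+g_3e^{3i\psi}+\text{c.c.},\qquad g_1=F_1/2,\quad g_3=-Z/2.$$

Let $r^\theta$ be the free vibration with $\vartheta=3\psi+\theta$. A *resonant orbit* is a $T$-periodic orbit close to this family. We write $\langle\cdot\rangle$ for the average over a period, and $\mathcal A[r]=\langle\dot r^2/2-V-fr\rangle$ for the mean action.

**Lemma 1.** *For weak fields and every $\theta$, the problem*

$$\ddot r+V'(r)+f=\mu\sin(3\psi+\theta),\qquad\langle r\sin(3\psi+\theta)\rangle=0\tag{4}$$

*has a unique $T$-periodic solution $(r,\mu)$ near $(r^\theta,0)$. It is analytic in $\theta$, $\omega$ and the field. The resonant orbits are the critical points of $W(\theta)=\mathcal A[r]$, and*

$$R=\tfrac14T^2\,W''(\theta)\,(1+\chi),\tag{5}$$

*where $\chi$ is analytic and vanishes at zero field.*

This is a Lyapunov–Schmidt reduction, and Eq. (5) is a form of the known relation between residue and second variation [12].

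*Proof.* Since $d\nu/dJ\neq0$, the periodic kernel of the self-adjoint operator $d^2/dt^2+V''(r^\theta)$ is spanned by $\partial_\theta r^\theta$. Moreover $\langle\partial_\theta r^\theta\sin(3\psi+\theta)\rangle=\rho\ne0$. The implicit function theorem therefore applies to Eq. (4). Differentiation gives $W'=-\mu\langle\partial_\theta r\,\sin(3\psi+\theta)\rangle$, so $W'=0$ is equivalent to $\mu=0$.

At a critical point, $\partial_\theta r$ is a periodic solution of the variational equation forced by $\mu'\sin(3\psi+\theta)$. Its initial vector $\mathbf v$ satisfies $(1-\mathcal J)\mathbf v=\mu'\mathbf b$, where $\mathbf b$ is the response to $\sin(3\psi+\theta)$ after one period. As $\det(1-\mathcal J)=4R$, any vector $\mathbf e$ gives

$$4R\;\mathbf v\wedge\mathbf e=\mu'\;\mathbf b\wedge(1-\mathcal J)\mathbf e .$$

Take $\mathbf e=\partial_J(r,p)$. At zero field, $\mathbf v\wedge\mathbf e=1$, $(1-\mathcal J)\mathbf e=T\mathbf v$ and $\mathbf b\wedge\mathbf v=-T\rho$. These factors are analytic in the field, and $W''=-\mu'\langle\partial_\theta r\,\sin(3\psi+\theta)\rangle$. Equation (5) follows. ∎

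We expand

$$W=w_0+\operatorname{Re}\sum_{k\ge1}w_ke^{-ik\theta}.\tag{6}$$

A shift of $\psi$ by $s$ maps $(\theta,g_1,g_3)$ to $(\theta+3s,g_1e^{is},g_3e^{3is})$ and leaves $W$ unchanged. So $w_k$ contains only monomials $g_1^{i}\bar g_1^{i'}g_3^{j}\bar g_3^{j'}$ with $i-i'+3(j-j')=3k$. With $\varepsilon=\max(F_1,F_2^{1/3})$, such a monomial is $O(\varepsilon^{3k+2i'+6j'})$. The harmonics of order $k$ and higher thus sum to $O(\varepsilon^{3k})$, as do their $\theta$ derivatives.

Time reversal shows that $W$ is invariant under $(\theta,Z)\mapsto(-\theta,\bar Z)$. The Taylor coefficients of $w_k$ are therefore real, and the residues are even in $\phi$.

We also use the action difference $\Delta S=T(\max W-\min W)$. It is the flux of MacKay, Meiss and Percival [13]: the algebraic area between an arc joining the two extremal orbits and its image after one period.

### B. Return map near the dissociation limit

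Now $\omega>0$ is arbitrary. Let $F=F_1+F_2$. The symbol $o(\cdot)$ refers to $F\to0$, uniformly in $\phi$ and in the amplitude ratio.

Set $e^{-x}=1+\eta\cos\beta$ and $\dot x=\eta\sin\beta$, so that $2H_0=\eta^2+O(F)$ for $\eta$ near 1. Equation (3) becomes

$$\frac{d\eta}{d\beta}=\frac{q\sin\beta}{1+q\cos\beta/\eta},\qquad\frac{dt}{d\beta}=\frac1{(1+\eta\cos\beta)(1+q\cos\beta/\eta)},\tag{7}$$

where $q=(e^{-2\alpha}-1)(1+\eta\cos\beta)-(e^{-\alpha}-1)=O(F)$.

We label an inner turning point ($\beta=0$) by its time $t$ and by the value $h=\eta-1$ at the preceding outer turning point ($\beta=-\pi$). Let $(t',h')$ label the next one. By the Poincaré–Cartan invariant, this return map preserves an area form, and every curve encircling the cylinder meets its image. Define $\nu(h)=\sqrt{1-(1+h)^2}$, $\kappa(h)=2\pi/\nu(h)^3$, and the Melnikov function [6,7]

$$G(t)=-2\pi\left[F_1e^{-\omega}\cos\omega t+F_2e^{-3\omega}\cos(3\omega t+\phi)\right].\tag{8}$$

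**Lemma 2.** *For $h$ and $h'$ in $[-F^{1/2},-F^{5/4}]$,*

$$h'=h+G(t)+o(F),\qquad t'=t+2\pi/\nu(h')+o(1),\tag{9}$$

$$\begin{aligned}dh'&=(1+o(1))\,dh+(G'(t)+o(F))\,dt,\\ dt'&=(1+o(1))\,dt+(1+o(1))\,\kappa(h')\,dh'.\end{aligned}\tag{10}$$

*If $h_0$ is in this range and $\kappa(h_0)F$ is small, Eq. (9) also holds for complex arguments with $|\operatorname{Im}t|\le1$ and $|h-h_0|\le|h_0|^{3/2}/2$. If $h$ is in this range and $h+G(t)\ge\gamma F$ for a fixed $\gamma>0$, the trajectory dissociates.*

*Proof.* We solve Eq. (7) between $\beta=0$ and $\beta=\pm\pi$, with the mixed data $t(0)=t_0$ and $\eta(\pm\pi)=1+h$. We allow $\operatorname{Im}t_0$ to be bounded and $|h-h_0|\le|h_0|^{3/2}$. Write

$$\eta=1+h+(1+\cos\beta)\,\xi(\beta),\qquad t=t_0+\int_0^\beta\frac{d\beta}{\ell}+\tau(\beta),$$

where $\ell=1+(1+h)\cos\beta$. The modulus of $\ell$ is comparable to $\ell_0=|h_0|+1+\cos\beta$. We have $\int_0^\beta\ell_0^{-1}=O(\ell_0^{-1/2})$ and $\int_0^\beta\ell_0^{-2}=O(\ell_0^{-3/2})$. In particular $\int_0^\beta d\beta/\ell$ has a bounded imaginary part.

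In integral form, Eq. (7) makes $\xi$ a weighted mean of an analytic function of size $O(F)$. It makes $\tau$ the integral of a function of size $O(F+|\xi|)/\ell_0$. Since $\ell_0^{-1/2}\le F^{-5/8}$, these equations map the ball $\max(\|\xi\|_\infty,F^{3/4}\|\tau\|_\infty)\le F^{3/4}$ into itself, with Lipschitz constant $O(F^{1/8})$. The fixed point is analytic in $(t_0,h)$ and satisfies

$$\xi=O(F),\qquad\tau=O(F\ell_0^{-1/2})=o(1).$$

Any real trajectory with the same data obeys these bounds, so it is this fixed point. The half vibration lasts $\pi/\nu(h)+o(1)$.

Let $\Delta_\pm(t_0,h)=\eta(\pm\pi)-\eta(0)$. By dominated convergence,

$$\Delta_\pm=-\int_0^{\pm\pi}\alpha\!\left(t_0+\tan\tfrac\beta2\right)(1+2\cos\beta)\sin\beta\,d\beta+o(F).$$

Put $s=\tan(\beta/2)$ and integrate twice by parts. This gives

$$\Delta_+-\Delta_-=-\int_{-\infty}^{\infty}f(t_0+s)\frac{2s\,ds}{1+s^2}+o(F)=G(t_0)+o(F).$$

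As $h$ ranges over its disc, $t(\beta)$ varies by $O(|h_0|^{3/2}\ell_0^{-3/2}+F\ell_0^{-1/2})$, and $\eta(\beta)$ by $O(|h_0|^{3/2}+F)$. Because $|\sin\beta\,d\beta|=|d\ell_0|$, the functions $\Delta_\pm$ vary by $O(F|h_0|+F^2)$. Cauchy's inequality gives $\partial_h\Delta_\pm=O(F^{1/8})$. It also gives $\partial_{t_0}\tau=o(1)$ and $\partial_h\tau=o(\kappa)$, and lets us differentiate the $o(F)$ terms in $t_0$.

The return map is determined by

$$h'-\Delta_+(t,h')=h-\Delta_-(t,h)$$

and by matching the times at the outer turning point. Equations (9) and (10) follow. For small $\kappa F$ these relations can also be solved on the stated complex domain.

Finally, suppose $h+G(t)\ge\gamma F$, and fix a small $\delta>0$. At $\beta=\pi-\delta$, regular perturbation theory gives $\eta=1+h+G(t)+O(\delta^2F)+o(F)$. By Eq. (7), $\eta$ changes by only $O(\delta^2F)$ afterwards, as long as $\beta<\pi$. So $\eta\ge1+\gamma F/2$, and $\beta$ never reaches $\pi$ because $e^{-x}>0$. Then $\dot x\ge\sqrt{\eta^2-1}$ stays bounded away from zero. ∎

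## IV. BIFURCATIONS AND DISSOCIATION PROBABILITY

### A. Residues of the fundamental periodic orbits

**Theorem 1.** *Let $0<\omega<1/3$. There is a real analytic function $Z_0(F_1)=cF_1^3+O(F_1^5)$, with $c>0$, and a constant $C$ with the following property. For weak fields with $|Z-Z_0|\ge CF_1^6$ there are exactly two resonant orbits, $\mathcal O_e$ and $\mathcal O_h$, and*

$$R_{e,h}=\pm\frac{\pi^2\rho}{\omega^2}\left|F_2e^{i\phi}-Z_0(F_1)\right|(1+O(\varepsilon))+O(F_1^6).\tag{11}$$

To state $c$, let $\lambda=1/(1-\nu^2)$, $a_0'=2/\nu-1/(1+\nu)$ and $a_0''=2/\nu^2-1/(1+\nu)^2$. Then

$$4\omega^2c=\tfrac12a_0'^2+\sum_{m\ge1}\rho^{2m}\left(\tfrac12B_m-A_m\right).\tag{12}$$

With $D_m=(3m+1)(3m+2)$, the coefficients are

$$A_m=\frac{a_0''+2\lambda a_0'(4m+2)}{D_m}+\frac{a_0'}{\omega}\,\frac{15m^2+15m+4}{D_m^2},$$

$$B_m=\sum_{k,l}\frac1{N_kN_l}\left[4\lambda^2(|n|-\nu)+\frac{2\lambda\Sigma}{\omega N_kN_lN_n}+\frac{\Sigma}{\omega^2N_kN_lN_n^2}\right].$$

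The last sum runs over the ordered pairs with $kl>0$ for which $n=-1-k-l$ equals $m$ or $-m-1$. In it, $N_k=|3k+1|$ and $\Sigma=|n|N_n^2-|k|N_k^2-|l|N_l^2$.

*Proof.* The term of $W$ linear in the field is $-\langle fr^\theta\rangle=-\rho\operatorname{Re}(Ze^{-i\theta})$. By the selection rule below Eq. (6), $w_1=-\rho(Z-cF_1^3)+O(\varepsilon^5)$ for some real $c$.

To find $c$, set $F_2=0$. Let $\Omega_k=k\nu+\omega$ and $S_k=a_k/\Omega_k$, with primes denoting $d/dJ$ at fixed $\omega$. The first-order response is

$$\delta J=-g_1\sum_kkS_ke^{i(k\vartheta+\psi)}+\text{c.c.},\qquad\delta\vartheta=-ig_1\sum_kS_k'e^{i(k\vartheta+\psi)}+\text{c.c.}$$

None of its harmonics in $\psi$ is divisible by 3, so it solves Eq. (4) to first order with $\mu=0$. It differs from the exact solution by $O(F_1^2)$, and the gradient of the action on it is $O(F_1^2)$. Its action therefore equals $W+O(F_1^4)$.

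We evaluate the action in the form $\langle J\dot\vartheta-H_0(J)-fr\rangle$. Since $H_0$ is quadratic, the cubic term is

$$-\tfrac12\left\langle f\,(r_{JJ}\,\delta J^2+2r_{J\vartheta}\,\delta J\,\delta\vartheta+r_{\vartheta\vartheta}\,\delta\vartheta^2)\right\rangle=\rho cF_1^3\cos\theta .$$

Thus

$$c=-\frac1{8\rho}\sum_{k+l+n=-1}\left[kl\,S_kS_l\,a_n''-2ln\,S_k'S_l\,a_n'+n^2S_k'S_l'\,a_n\right].\tag{13}$$

Here $S_0'=a_0'/\omega$. For $k\ne0$,

$$a_k'=-\lambda\rho^{|k|},\quad a_k''=-\lambda^2(|k|-2\nu)\rho^{|k|},\quad S_k'=-\rho^{|k|}\left(\frac{\lambda}{\Omega_k}+\frac{\operatorname{sgn}k}{\Omega_k^2}\right).$$

Add the permutations of each triple, using $\Omega_k+\Omega_l+\Omega_n=0$. The triple $(0,0,-1)$ gives the first term of Eq. (12). The triple $(0,m,-m-1)$ gives $A_m$, and the triples with no zero give $B_m$.

Next we show that $c>0$. Since $N_n=N_k+N_l$ and $|n|\ge\max(|k|,|l|)$, we have $\Sigma>0$ and $B_m>0$. For $A_m$ we use

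$$\frac{\nu a_0''}{a_0'}\le\frac76,\quad\frac{4m+2}{D_m}\le\frac3{10},\quad\frac{15m^2+15m+4}{D_m}\le\frac{17}{10},\quad\sum_{m\ge1}\frac1{D_m}<\frac19 .$$

These bounds give

$$\frac{\nu}{a_0'}\sum_m\rho^{2m}A_m<\frac7{10}\rho^2+\frac{3\nu\lambda}{5}\frac{\rho^2}{1-\rho^2}=\frac{1-7\nu/10}{1+\nu}.$$

This is less than $\nu a_0'/2=(1+\nu/2)/(1+\nu)$, so $c>0$.

By the implicit function theorem, $w_1$ vanishes at a unique $Z=Z_0(F_1)$, which is real by time reversal. Moreover $|w_1|=\rho|Z-Z_0|(1+O(\varepsilon^2))$. The higher harmonics of $W$ are $O(F_1^6+|Z-Z_0|^2)$ in the $C^2$ norm. For large $C$ the first harmonic dominates them, so $W$ has exactly two critical points. Equation (5) gives Eq. (11). ∎

At $\omega=0.28$ one has $\rho^2=2/23$ and $a_0'^2/2=1.688$. The first coefficients are $A_{1,2,3}=4.43,\,2.47,\,1.71$ and $B_{1,2,3}=5.28,\,22.24,\,31.94$. To leading order,

$$R_e\simeq37\,\left|F_2e^{i\phi}-5.1\,F_1^3\right| .$$

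The trends reported in Ref. [3] now follow as strict inequalities. Let $\zeta=Z/F_1^3$ stay in a compact set that avoids $c$. Then $R_e/F_1^3$ is analytic in $(F_1,\operatorname{Re}\zeta,\operatorname{Im}\zeta)$ down to $F_1=0$, and it is even in $\operatorname{Im}\zeta$. Hence

$$\frac{\partial R_e}{\partial\phi}=\frac{\pi^2\rho}{\omega^2}F_2\sin\phi\left[\frac c{|\zeta-c|}+O(F_1)\right],\qquad\frac{\partial R_e}{\partial F_2}=\frac{\pi^2\rho}{\omega^2}\,\frac{|\zeta|-c\cos\phi}{|\zeta-c|}+O(F_1).$$

The residue increases with $\phi$ on $(0,\pi)$. For fixed $\phi>\pi/2$ it increases with $F_2$. For fixed $\phi<\pi/2$ it first decreases, and reaches its minimum near $F_2=cF_1^3\cos\phi$.

### B. Low values of $\phi$: lines of vanishing residue

At $Z=Z_0$ the one-photon and three-photon terms cancel, and the second harmonic of $W$ takes over. We define the real number $d(\omega)$ by $w_2=\rho^2d\,F_1^6+O(F_1^8)$ on this curve.

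**Theorem 2.** *The function $d$ is analytic on $(0,1/3)$, and*

$$\lim_{\omega\to1/3}d=\frac{1716955575}{49}\left(\frac9{80}\right)^6\approx71.04 .$$

*Its zeros, if any, are therefore isolated. Suppose $d\ne0$, and write $Z=Z_0+4\rho dF_1^6(X+iY)$ with $X,Y$ bounded. For small $F_1$ the following holds.*

*(a) There are exactly four resonant orbits inside a closed curve with four cusps, and exactly two outside it. The curve lies within $O(F_1^2)$ of the astroid $|X|^{2/3}+|Y|^{2/3}=1$. A residue vanishes only on this curve.*

*(b) At $\phi=0$ two orbits are symmetric under time reversal. Between the two cusps there is also a mirror pair. In units of $T^2\rho^2dF_1^6$, and up to $O(F_1)$, the residues are $X-1$, $-X-1$ and twice $1-X^2$.*

*(c) At $\phi=0$ a residue vanishes on exactly two lines. Along them,*

$$F_2=Z_0(F_1)\pm4\rho dF_1^6+O(F_1^8),\qquad\Delta S=\frac{8T\rho^2|d|}{c^2}\,F_2^2\,\big(1+O(F_1^2)\big),\tag{14}$$

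*and $\Delta S$ increases strictly with $F_2$.*

*Proof of (a)–(c).* The selection rule gives

$$W-w_0=4\rho^2dF_1^6\left[U(\theta)+O(F_1^2)\right],\qquad U=\tfrac14\cos2\theta-X\cos\theta-Y\sin\theta,\tag{15}$$

and the bracket is analytic in $(F_1,X,Y,\theta)$. The function $U$ is the one studied by Stoner and Wohlfarth [14].

The equations $U'=U''=0$ form an invertible linear system for $(X,Y)$, with solution $(\cos^3\theta,-\sin^3\theta)$. On this astroid, $U'''=\frac32\sin2\theta$ has four simple zeros. The curve thus consists of folds and four ordinary cusps, with no self-intersection, and this structure persists under the $O(F_1^2)$ perturbation. The number of critical points is constant on each side of the curve. It is four at the origin and two far away. Together with Eq. (5), this proves (a).

For $Y=0$, $W$ is even, so $\theta=0$ and $\theta=\pi$ are exact critical points. The other two satisfy $\cos\theta=X+O(F_1^2)$. Evaluating $U''$ at these points gives (b).

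By symmetry the curve meets $Y=0$ only at the cusps $X=\pm1+O(F_1^2)$. There $\Delta S=T|W(0)-W(\pi)|=8T\rho^2|d|F_1^6(1+O(F_1^2))$, which is analytic in $F_1$. This gives (c).

*Proof of the limit.* Analyticity of $d$ follows from Lemma 1. Write $r=\sum r_kz^k$ with $z=e^{i\psi}$. For $\omega$ near $1/3$ and small $r$, the harmonics $k\ne\pm3$ of the equation of motion determine the corresponding $r_k$ analytically in terms of $b=r_3$, $\bar b=r_{-3}$, $\omega$ and the field. Substituting them into $\mathcal A$ gives an analytic function $\mathcal K$. Then $W(\theta)$ is the critical value of $\mathcal K$ with respect to $s$ near $\rho^2$, where $b=-\sqrt s\,e^{i\theta}$.

The leading terms of $w_k$ do not contain $\bar g_1$ or $\bar g_3$. We may therefore treat barred variables as independent and set $\bar g_1=\bar g_3=0$. Shift invariance gives

$$\mathcal K=K_0(s)+\bar bK_1(s)+\bar b^2K_2(s)+\cdots,\qquad s=b\bar b,$$

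where $K_j$ is homogeneous of degree $j$ in $(g_1^3,g_3)$. Cancellation means $K_1(\rho^2)=0$, that is, $g_3=-4cg_1^3$. Expanding the critical value to second order gives

$$d\,(2g_1)^6=\left[2K_2-K_1'^2/K_0''\right]_{s=\rho^2}.\tag{16}$$

At $\omega=1/3$ and $s=0$, the coefficient of $g_3$ in $K_1$ is $-1$, and we find $K_0''=4$ below. So both $c$ and Eq. (16) have limits. The limit of Eq. (16) is the critical value in $b$ of

$$Q=\partial_{\bar b}^2\mathcal K\big|_{\bar b=0}=2K_2(0)+2K_1'(0)\,b+K_0''(0)\,b^2 .$$

Let $\mathcal E=\ddot r+V'(r)+f$. Then $-\partial_{\bar b}\mathcal K$ is the coefficient of $z^3$ in $\mathcal E$. With $y=e^r$,

$$y^2\mathcal E=y\ddot y-\dot y^2+fy^2+y-1 .$$

At $\bar b=0$ only nonnegative powers occur, $y=1+\sum_{k\ge1}y_kz^k$, and $\mathcal E=0$ reads

$$\tfrac12\sum_{i+j=k}(i-j)^2y_iy_j=9y_k+9(fy^2)_k,\qquad k\ge1 .\tag{17}$$

Write $\partial_{\bar b}y=z^{-3}\sum_{k\ge0}\tilde y_kz^k$, with $\tilde y_0=1$. Linearization gives

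$$k(6-k)\,\tilde y_k=\sum_{i=1}^k\left[(2i+3-k)^2y_i-18(fy)_i\right]\tilde y_{k-i},\qquad1\le k\le5 .\tag{18}$$

For $k=6$, the right-hand side of Eq. (18) equals $9Q$.

By homogeneity we may take $9g_1=40$. Equation (17) with $k=3$ then requires $9g_3=-7800$. This gives $c=3159/1280$, in agreement with the limit of Eq. (12). It leaves free the coefficient $y_3$, which differs from $b$ by a constant. Setting $y_3=84u-334$, we obtain the following values.

| $k$ | $y_k$ | $\tilde y_k$ |
|---|---|---|
| 1 | $-5$ | $-32$ |
| 2 | $80$ | $800$ |
| 3 | $84u-334$ | $336u-15176$ |
| 4 | $1200u+1800$ | $-5460u+274460$ |
| 5 | $6855u-50105$ | $185856u-6466816$ |
| 6 | $-20000u$ | |

Therefore

$$Q=28224u^2-1969008u+69381184=\left(168u-\frac{41021}7\right)^2+\frac{1716955575}{49}.$$

The leading coefficient gives $K_0''(0)=28224/84^2=4$. Dividing the minimum of $Q$ by $(2g_1)^6=(80/9)^6$ gives the stated limit. ∎

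When $d\neq0$, Theorems 1 and 2 together cover all weak fields. For $d>0$, the region between the two lines contains two hyperbolic orbits and two elliptic orbits with equal residues. This is the configuration found numerically in Ref. [3]. A scan of $F_1$ at fixed $F_2$ crosses the astroid, and so produces a loop in the residue curve, when $|\phi|<4\rho|d|F_2/c^2$ to leading order.

Far from the astroid, $\Delta S\simeq8R_e/T$, so the residue measures the flux. The two lines are pitchfork bifurcations, at which $W''$ vanishes at one orbit while the variation of $W$ does not. On them the residue is zero, but the flux grows like $F_2^2$. This is also the direction in which dissociation was seen to increase in Ref. [3].

### C. Dissociation threshold and residue criterion

Let $\omega>0$ and

$$M=\max_tG'=2\pi\omega\max_s\left[F_1e^{-\omega}\sin s+3F_2e^{-3\omega}\sin(3s+\phi)\right].$$

This quantity is comparable to $F$. Since $G(t+T/2)=-G(t)$, we also have $\min G'=-M$.

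**Theorem 3.** *There is a constant $C(\omega)$ such that, as $F\to0$,*

$$(1-o(1))\,\frac{3\pi}2M\le(1-E_c)^{3/2}\le CM.\tag{19}$$

The lower bound adapts Mather's argument for the standard map [15]. Treschev used separatrix maps in a related way near hyperbolic saddles [16]. We need two classical results.

- *Moser's theorem* [17]. Consider a real analytic map of an annulus under which every encircling curve meets its image. If it is close enough to $(t,y)\mapsto(t+\text{const}+y,\,y)$ on a fixed complex neighborhood, it has an invariant graph. The required closeness does not depend on the constant.
- *Birkhoff's theorem* [15,18]. Consider an area-preserving twist map defined between two graphs, the lower one invariant. Suppose a compact connected invariant set contains a neighborhood of the lower graph and avoids the upper one. Then an invariant Lipschitz graph lies on or above that set.

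*Proof.* Choose $h_0$ so that $\kappa(h_0)F$ is a small fixed number. In the variable $y=\kappa(h_0)(h-h_0)$, Lemma 2 verifies Moser's hypotheses. The resulting invariant graph $\Gamma_0$ generates an invariant torus within $O(F)$ of the shell $2H_0=(1+h_0)^2$. This torus confines every trajectory inside it, which gives the upper bound.

For the lower bound, fix $0<\gamma<1$ and define $E$ by $(1-E)^{3/2}=3\pi\gamma M/2$. Suppose that $P(E)=0$. Let $\mathcal U_0$ be the open annulus between $\Gamma_0$ and the line $h=h_1=-(1-E)/2-C'F$, with $C'$ large. A half vibration lasts longer than $T$. Each trajectory of $\mathcal U_0$ is therefore in the disc $2H_0\le E$ at some multiple of $T$, and by the Proposition it does not dissociate.

Put $\Lambda=\frac14\max G$. We claim that all forward images $\mathcal U_n$ of $\mathcal U_0$ are defined and lie in $h<-\Lambda$. Otherwise, take the last image for which this holds. It is connected and adjoins $\Gamma_0$, so it contains an arc on which $h'$ runs through $[-2\Lambda,-\Lambda]$.

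On this arc $G(t)\ge-\Lambda-o(F)$. Thus $t$ avoids the minimum of $G$ and varies by less than $T$. Meanwhile $2\pi/\nu(h')$ varies by an amount of order $F^{-1/2}$, so $t'$ covers a full period. At some point of the arc, $h'+G(t')\ge2\Lambda$. That point dissociates by Lemma 2, which proves the claim.

The union of the $\mathcal U_n$ is open, has finite area and is mapped into itself. Its closure is therefore invariant. Birkhoff's theorem gives an invariant Lipschitz graph in $h_1\le h\le-\Lambda$, on which the dynamics is an increasing bi-Lipschitz map $t'=\sigma(t)$.

By Eq. (10), the periodic function $2\pi/\nu$ has slope at most $1+o(1)$ along this graph. It varies by $O(1)$, so $\kappa$ is constant on the graph up to a factor $1+o(1)$. Put $K=\kappa M$. Eliminating $dh$ and $dh'$ from Eq. (10) gives, almost everywhere,

$$\sigma'(t)+(\sigma^{-1})'(t)=2+\kappa G'(t)+o(1+K).$$

The left side is positive, so $K\le2+o(1)$. Let $L$ be the larger of the Lipschitz constants of $\sigma$ and $\sigma^{-1}$. Both derivatives lie in $[1/L,L]$, and one of them comes arbitrarily close to $L$. Hence

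$$\frac2L\le2-K+o(1),\qquad L+\frac1L\le2+K+o(1).$$

Adding these gives $L\le3+o(1)$, and then $K\le4/3+o(1)$. But $h\ge h_1$ implies $K\ge4/(3\gamma)-o(1)$. This contradiction shows that $E>E_c$. ∎

We now express the threshold through periodic orbits. Let $E_m=1-(\omega/m)^2$, with $F\le1-E_m\le F^{1/2}$. An *$m$-orbit* is a fixed point of the return map with $t'=t+mT$. It closes after a single vibration, at an energy near $E_m$.

**Corollary.** *Fix $\delta>0$. The following holds for sufficiently weak fields.*

*(a) If some $m$-orbit has $|R|\ge1/3+\delta$, then $P(E)>0$ for all $E\in[E_m,1)$.*

*(b) Let $(F_2/F,\phi)$ range over a closed set that excludes the waveform*

$$\phi=0,\qquad F_2=\tfrac13e^{2\omega}F_1 .\tag{20}$$

*There is $R_0>0$ such that, if all $m$-orbits have $|R|\le R_0$, then $P(E)=0$ for all $E\le E_m$.*

*(c) No such $R_0$ exists for the waveform (20).*

*(d) Let $\Delta S_m$ be the largest action difference between $m$-orbits. There are constants $C_1,C_2>0$, valid for every waveform, such that $P(E_m)=0$ if $m^3\Delta S_m<C_1$ and $P(E_m)>0$ if $m^3\Delta S_m>C_2$.*

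*Proof.* By the twist in Eq. (10), for each $t$ a unique vibration joins inner turning points at the times $t$ and $t+mT$. Let $S(t)$ be its action for Eq. (3). The momentum vanishes at both ends, so $S'$ is the initial minus the final energy. This equals $-(\Delta_+-\Delta_-)(1+o(1))=-G(t)+o(F)$.

The $m$-orbits are the critical points of $S$. Hence $\Delta S_m$ is comparable to $F$, and (d) follows from Eq. (19).

By Eq. (10), an $m$-orbit has

$$R=-\frac{\pi\left[G'(t)+o(F)\right]}{2(1-E_m)^{3/2}}+o(1),\qquad G(t)=o(F).\tag{21}$$

Since $|G'|\le M$, the lower bound in Eq. (19) gives (a).

The function $e^{3i\omega t}G$ is a polynomial of degree at most three in $e^{2i\omega t}$. Since $G$ changes sign, it has a simple zero or a triple zero. A triple zero forces $G\propto\cos^3(\omega t-s_0)$, which by Eq. (8) is the waveform (20).

On a closed set that excludes this waveform, compactness provides a zero at which $|G'|/F$ is bounded below. An $m$-orbit lies near that zero. Its residue can be small only if $F/(1-E_m)^{3/2}$ is small, and the upper bound in Eq. (19) gives (b).

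For the waveform (20), $G=o(F)$ implies $G'=o(F)$. Hold $F/(1-E_m)^{3/2}$ fixed and large, and let $m\to\infty$. All residues tend to zero by Eq. (21), while $P(E_m)>0$ by Eq. (19). This proves (c). ∎

## CONCLUSIONS

For weak fields, the residues of $\mathcal O_e$ and $\mathcal O_h$ are set by the interference of a one-photon and a three-photon term. This accounts for their dependence on the phase lag and on the amplitudes. The loops and zero lines near $\phi=0$ are sections of one astroid, on which the residue vanishes but the flux does not.

Near the dissociation limit, the link between residues and dissociation is a theorem. The period doubling at $R=1$ is sufficient for dissociation, but dissociation has already begun once $|R|$ exceeds $1/3$. In both settings the residue is misleading only at or near $\phi=0$, and the action difference of the same orbits removes the defect.

Two limitations remain. First, we have not proved that $\omega=0.28$ avoids the possible isolated zeros of $d$, although the orbit types found in Ref. [3] are those predicted for $d>0$. Theorems 1 and 3 and the Corollary hold at that frequency unconditionally.

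Second, the results do not give the ground-state dissociation probability in strong fields, where the leading terms are only rough. For example, $cF_1^3\approx0.014$ at $F_1=0.1405$, while Ref. [3] locates one of the two zero lines at $F_2=0.025$.
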